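\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Post}{\mathsf{Post}^{*}}
\newcommand{\Graph}{\mathsf{Graph}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\aM}{\alpha_{\calM}}

\title{Taming Stochastic Transition Systems One Path at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

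\begin{document}
\maketitle

\begin{abstract}
In 2017, Bertrand, Bouyer, Brihaye and Carlier showed how to analyze
$\omega$-regular properties of a stochastic transition system through a
sound denumerable abstraction with a finite attractor~\cite{BBBC18}. The
probability of the property equals the probability of reaching a good
bottom component of the graph of the attractor. In this article, we give
a short and elementary proof of this theorem. First, a maximum principle
produces a countable family of attractors of the abstraction. Then,
soundness makes almost every concrete run visit all of them infinitely
often. Finally, the theorem is read off a single such run, by an argument
about graphs. The only probabilistic tool is the Markov property at a
fixed time. We also show, with a two-state abstraction, that soundness is
not preserved by the product with an automaton, which answers a question
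of~\cite{BBBC18}.
\end{abstract}

\section{Introduction}

Almost every run of a finite Markov chain enters a bottom strongly
connected component (BSCC) and visits each of its states infinitely
often. Model checking of $\omega$-regular properties thereby reduces to
reachability. The reduction extends to denumerable chains with a finite
attractor, such as those generated by probabilistic lossy channel
systems~\cite{ABRS05}.

Real-time models have uncountably many states, and call for general
\emph{stochastic transition systems} (STSs). The main theorem of
Bertrand, Bouyer, Brihaye and Carlier~\cite[Section~5.2]{BBBC18} carries
the reduction over to STSs. It assumes that, after the product with a
Muller automaton, the STS has a sound denumerable abstraction with a
finite attractor. Their results on $\omega$-regular properties of
stochastic timed automata and generalized semi-Markov processes rest on
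it.

The original proof has two rounds. The first one studies a denumerable
chain started inside a BSCC. It relies on a repeated-trials principle: if
a target is reached with probability at least $p>0$ from a set that is
visited infinitely often, then almost surely the target is visited. The
second round establishes a concrete counterpart of each statement of the
first. Both rounds end by conditioning on the BSCC that is reached.

\medskip
Our first contribution is a proof of the full theorem
(Theorem~\ref{th:main}) in one round, without the repeated-trials
principle and without conditioning on BSCCs. It consists of three lemmas.
\begin{itemize}
\item In a chain with a finite attractor, a set that is reachable from
  every state is an attractor (Lemma~\ref{lem:max}).
\item Hence, for every abstract state $t$, the image of almost every
  concrete run is infinitely often at $t$ or unable to reach $t$
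  (Lemma~\ref{lem:typical}).
\item Such a path, if it returns forever to the finite attractor, visits
  exactly one BSCC, and its recurring states are those reachable from
  that BSCC (Lemma~\ref{lem:graph}).
\end{itemize}
The image of a concrete run is in general not a Markov chain. This causes
no difficulty, because BSCCs only appear in the third lemma, which
involves no probability.

Our second contribution concerns the hypothesis of the theorem. A remark
in~\cite[Section~5.2]{BBBC18} asks whether soundness passes from two
systems to their products with an automaton, and asks the same of
decisiveness. Counter-examples are given there only for the variants with
a fixed initial distribution. We answer both questions negatively
(Example~\ref{ex:cex}).

\paragraph*{Other related works.}
The repeated-trials principle is used by Abdulla, Ben Henda and
Mayr~\cite[Lemma~3.4]{ABM07}, and a bounded-horizon version is proved
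in~\cite[Proposition~36]{BBBC18} by a long induction over unions of
cylinders. Bouyer, Brihaye, Randour, Rivi\`ere and
Vandenhove~\cite{BBRRV20} later derived the general version from L\'evy's
zero-one law. It is also known as Orey's
theorem~\cite[Theorem~4.2.6]{DMPS18}, and underlies the recent
certificates for $\omega$-regular properties of~\cite{AGIR26}. The
simplest earlier proof of Theorem~\ref{th:main} that we know of is the
original one with this result quoted in place of the induction. That
proof keeps both rounds, and trades the induction for martingale
convergence.

Several of our ingredients are known. The statement of
Lemma~\ref{lem:max} is equivalent to~\cite[Lemma~3.4]{ABM07}. We prove it
instead by the classical maximum principle for harmonic functions (see
\emph{e.g.}~\cite{DS84}). The sets $U_t$ below come from the notion of
decisiveness of~\cite{ABM07}, and the way we pass them through an
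abstraction follows the ideas of~\cite[Lemma~19 and
Proposition~33]{BBBC18}. Replacing probabilities with a fairness
condition on paths goes back to Pnueli~\cite{Pnu83}, and our condition is
a form of the fair reachability of Queille and Sifakis~\cite{QS83}.
Lemma~\ref{lem:graph} adapts the textbook reasoning for finite
chains~\cite[Theorem~10.27]{BK08} to the graph of an attractor, which
comes from~\cite{ABRS05}. What we add is the observation that these
elementary ideas suffice for general STSs. None of the results just
mentioned is assumed below.

\section{Preliminaries}
\label{sec:prelim}

In this section, we recall the model and the specifications
of~\cite{BBBC18}.

\subsection{Stochastic transition systems}

\begin{definition}
  An \emph{STS} $\calT=(S,\Sigma,\kappa)$ is a non-empty measurable space
  $(S,\Sigma)$ with a Markov kernel $\kappa$. It is a \emph{denumerable
  Markov chain} (DMC) if $S$ is at most countable and $\Sigma=2^S$.
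\end{definition}

A \emph{run} is an infinite sequence of states, and $X_n$ denotes its
state at time $n$. An initial distribution $\mu$ induces the usual
probability measure $\Prob^\calT_\mu$ on runs. We write $\Prob^\calT_s$
when $\mu$ is the Dirac distribution $\delta_s$, and omit $\calT$ when it
is clear. For $A\in\Sigma$, the events $\F A$, $\F_{\le n}A$, $\G\neg A$
and $\G_{\ge n}\neg A$ say that $A$ is visited at some time, at some time
$\le n$, never, and at no time $\ge n$, respectively.

We use the Markov property at a fixed time
$n$~\cite[Section~3.4]{MT09} in the following form. For every event $H$
determined by $X_0,\dots,X_n$,
\begin{equation}\label{eq:markov}
  \Prob_\mu(H\wedge\G_{\ge n}\neg A)
  =\int_H \Prob_{X_n}(\G\neg A)\,\mathrm{d}\Prob_\mu .
\end{equation}

In a DMC, we write $s\to t$ if $\kappa(s,t)>0$, and $\to^*$ for the
reflexive and transitive closure of $\to$. A \emph{path} is a sequence of
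states that follows $\to$, and reachability refers to $\to^*$. The set of
states reachable from a state or a set $C$ is $\Post(C)$.

\subsection{Labelled STSs and Muller automata}

Fix a finite set $\AP$ of atomic propositions. A \emph{labelled} STS also
carries a measurable map $\calL\colon S\to2^\AP$. A \emph{deterministic
Muller automaton} (DMA) $\calM=(Q,q_0,\Delta,\calF)$ has a finite set $Q$
of locations, an initial location $q_0$, a transition function
$\Delta\colon Q\times2^\AP\to Q$, and an acceptance condition
$\calF\subseteq2^Q$.

\begin{definition}
  The \emph{product} $\calT\ltimes\calM$ is the STS on $S\times Q$ that
  moves from $(s,q)$ to $(s',\Delta(q,\calL(s)))$, with $s'$ drawn from
  $\kappa(s,\cdot)$.
\end{definition}

For a run of the product, $\Inf$ is the set of locations that occur
infinitely often. Started from $\mu\times\delta_{q_0}$, the product
generates a run of $\calT$ from $\mu$ together with the run of $\calM$ on
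its labels, and $\Inf\in\calF$ is the event that $\calM$ accepts.

\section{A nice property of finite attractors}
\label{sec:attractors}

We first show that one finite attractor gives rise to many other
attractors.

\begin{definition}
  A set $A\in\Sigma$ is an \emph{attractor} of $\calT$ if
  $\Prob^\calT_\mu(\F A)=1$ for every initial distribution $\mu$.
\end{definition}

By~\eqref{eq:markov} with $n=0$, it is enough to check this for Dirac
distributions.

\begin{lemma}\label{lem:max}
  In a DMC with a finite attractor $B$, every set $U$ that is reachable
  from every state is an attractor.
\end{lemma}

\begin{proof}
  Let $h(s)=\Prob_s(\G\neg U)$ and $m=\max_{b\in B}h(b)$. Let $H_n$ be
  the event that the first visit to $B$ occurs at time $n$. These events
  partition the runs up to a null set, so~\eqref{eq:markov} gives, for
  every state $s$,
  \[
    h(s)\le\sum_{n\ge0}\Prob_s(H_n\wedge\G_{\ge n}\neg U)
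        \le\sum_{n\ge0}\Prob_s(H_n)\cdot m=m .
  \]
  Thus $m$ is the maximum of $h$ over all states. Again
  by~\eqref{eq:markov},
  \[
    h(s)\le\Prob_s(\G_{\ge1}\neg U)=\sum_t\kappa(s,t)\,h(t).
  \]
  Hence $h(s)=m$ and $s\to t$ force $h(t)=m$. Follow a path from a state
  where $h=m$ to a state of $U$. As $h$ vanishes on $U$, we get $m=0$, so
  $h$ vanishes everywhere.
\end{proof}

\section{Abstractions and typical paths}
\label{sec:abstractions}

We now describe what a concrete run looks like through a sound
abstraction. Let $\calT_i=(S_i,\Sigma_i,\kappa_i)$, $i=1,2$, be STSs, and
let $\alpha\colon S_1\to S_2$ be measurable. The image under $\alpha$ of
a distribution $\mu$ is written $\alpha_\#\mu$.

\begin{definition}[\cite{BBBC18}]
  $\calT_2$ is an \emph{$\alpha$-abstraction} of $\calT_1$ if, for all
  distributions $\mu$ on $S_1$ and all $A\in\Sigma_2$,
  \[
    \Prob^{\calT_1}_\mu(X_1\in\alpha^{-1}(A))>0
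    \iff\Prob^{\calT_2}_{\alpha_\#\mu}(X_1\in A)>0 .
  \]
  It is a \emph{sound} one if moreover, for all such $\mu$ and $A$,
  \[
    \Prob^{\calT_2}_{\alpha_\#\mu}(\F A)=1
    \implies\Prob^{\calT_1}_\mu(\F\alpha^{-1}(A))=1 .
  \]
\end{definition}

When $\calT_2$ is a DMC, the first condition for $\mu=\delta_x$ and
$A=\{t\}$ reads
\begin{equation}\label{eq:step}
  \kappa_1(x,\alpha^{-1}(t))>0\iff\alpha(x)\to t .
\end{equation}

For a state $t$ of a DMC, let
\[
  U_t=\{t\}\cup\{s\mid t\text{ is not reachable from }s\}.
\]
This set is reachable from every state $s$: either $s$ can reach $t$, or
$s$ already belongs to $U_t$.

\begin{definition}
  In a DMC with a given finite attractor $B$, an infinite path is
  \emph{typical} if it visits $B$, as well as each set $U_t$, infinitely
  often.
\end{definition}

\begin{lemma}\label{lem:typical}
  Let $\calT_2$ be a DMC with a finite attractor $B$, and a sound
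  $\alpha$-abstraction of $\calT_1$. From every initial distribution
  $\mu$ of $\calT_1$, the sequence $\alpha(X_0)\,\alpha(X_1)\dots$ is
  almost surely a typical path of $\calT_2$.
\end{lemma}

\begin{proof}
  If $s\not\to t$, then by~\eqref{eq:step} the event
  $\alpha(X_n)=s\wedge\alpha(X_{n+1})=t$ is null for every $n$.

  Let $U$ be $B$ or one of the sets $U_t$. It is an attractor of
  $\calT_2$, by assumption or by Lemma~\ref{lem:max}. Soundness gives
  $\Prob^{\calT_1}_x(\G\neg\alpha^{-1}(U))=0$ for every $x\in S_1$.
  By~\eqref{eq:markov}, the event $\G_{\ge n}\neg\alpha^{-1}(U)$ is then
  null for every $n$.

  Outside these countably many null events, the sequence is a typical
  path.
\end{proof}

\section{Using typical paths for analyzing STSs}
\label{sec:main}

The probabilistic work is done. In this section, we examine one typical
path and deduce the theorem.

\subsection{The case of a single path}

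Fix a DMC with a finite attractor $B$. The finite graph $\Graph(B)$ has
vertex set $B$, and an edge from $b$ to $b'$ whenever $b\to^*b'$. Its
\emph{BSCCs} are its strongly connected components with no outgoing
edge.\footnote{Allowing only non-empty paths would change neither the
BSCCs $C$ nor the sets $\Post(C)$. Indeed, a successor of a state of $C$
can reach $B$, necessarily inside $C$, so every state of $C$ lies on a
cycle.}

\begin{lemma}\label{lem:graph}
  A typical path visits exactly one BSCC $C$ of $\Graph(B)$, and the set
  of states that it visits infinitely often is $\Post(C)$.
\end{lemma}

\begin{proof}
  Let $I$ be the set of states visited infinitely often. Every state on
  the path can reach every state of $I$, by following the path. We claim
  that
  \[
    \Post(s)=I\qquad\text{for every }s\in I .
  \]
  We have just seen the inclusion $\supseteq$. Conversely, let
  $s\to^*t$. Every state on the path can reach $s$, hence $t$. So each of
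  the infinitely many visits to $U_t$ is a visit to $t$, and $t\in I$.

  Let $C=I\cap B$. It is non-empty, as $B$ is finite and visited
  infinitely often. By the claim, $\Post(C)=I$, and the successors in
  $\Graph(B)$ of any vertex of $C$ are exactly the vertices of $C$. So
  $C$ is a BSCC. Any BSCC visited by the path has an edge to $C$, and
  therefore equals $C$.
\end{proof}

\subsection{General STSs and Muller conditions}

Let $\calT_1$ be a labelled STS, $\calT_2$ a labelled DMC,
$\alpha\colon S_1\to S_2$ a measurable map, and
$\calM=(Q,q_0,\Delta,\calF)$ a DMA. We set $\aM(s,q)=(\alpha(s),q)$.

\begin{definition}[Good BSCC~\cite{BBBC18}]
  Let $B$ be a finite attractor of $\calT_2\ltimes\calM$. For a BSCC $C$
  of $\Graph(B)$, let $F_C\subseteq Q$ be the set of locations that occur
  in $\Post(C)$. The BSCC is \emph{good}, written $C\in\Good$, if
  $F_C\in\calF$.
\end{definition}

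\begin{theorem}\label{th:main}
  Assume that $\calT_2\ltimes\calM$ has a finite attractor $B$ and is a
  sound $\aM$-abstraction of $\calT_1\ltimes\calM$. Let $\nu$ be any
  initial distribution of $\calT_1\ltimes\calM$. Then almost every run
  visits $\aM^{-1}(C)$ for exactly one BSCC $C$ of $\Graph(B)$, and
  satisfies $\Inf=F_C$ for that BSCC. Consequently,
  \begin{equation}\label{eq:main}
    \Prob^{\calT_1\ltimes\calM}_{\nu}(\Inf\in\calF)
    =\sum_{C\in\Good}
      \Prob^{\calT_1\ltimes\calM}_{\nu}\bigl(\F\aM^{-1}(C)\bigr).
  \end{equation}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:typical} applied to the two products, the image under
  $\aM$ of almost every run is a typical path. Fix such a run. By
  Lemma~\ref{lem:graph}, its image visits exactly one BSCC $C$. From then
  on it stays in $\Post(C)$, and it visits every state of $\Post(C)$
  infinitely often. Since $\aM$ preserves locations, $\Inf=F_C$.
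  Therefore, almost surely,
  \[
    \mathbf{1}_{\Inf\in\calF}=\sum_{C\in\Good}\mathbf{1}_{\F\aM^{-1}(C)},
  \]
  and taking expectations gives~\eqref{eq:main}.
\end{proof}

\begin{remark}
  The theorem of~\cite[Section~5.2]{BBBC18} is~\eqref{eq:main} for
  $\nu=\mu\times\delta_{q_0}$. It further assumes that $\calT_2$ itself
  has a finite attractor and is an $\alpha$-abstraction of $\calT_1$,
  which we did not need. The theorem on DMCs
  of~\cite[Section~5.1]{BBBC18} is the case where $\calT_1=\calT_2$ and
  $\alpha$ is the identity, for which soundness is trivial. In either
  case, a finite attractor $A$ of $\calT_2$ provides one possible $B$,
  namely $A\times Q$, because the first component of the product evolves
  as $\calT_2$.
\end{remark}

One may hope to assume soundness of $\calT_2$ only, rather than of the
product. The next example rules this out. Recall that an STS is
\emph{decisive} w.r.t.\ a set $A$ if, from every initial distribution, it
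almost surely visits $A$ or a state $s$ with $\Prob_s(\F A)=0$.

\begin{example}[Counter-example]\label{ex:cex}
  Let $\calT_2$ have the states $0$ and $1$, labelled $\emptyset$ and
  $\{a\}$, with $\kappa_2(0,1)=1$ and
  $\kappa_2(1,0)=\kappa_2(1,1)=\frac12$. Let $\calT_1$ be the DMC on
  $\{0,1\}\times\mathbb{N}$ with transitions
  \[
    (0,n)\xrightarrow{\;1\;}(1,n+1),\qquad
    (1,n)\xrightarrow{2^{-n-1}}(1,n+1),\qquad
    (1,n)\xrightarrow{1-2^{-n-1}}(0,n+1).
  \]
  Let $\alpha$ be the first projection, and label $x$ like $\alpha(x)$.
  Equivalence~\eqref{eq:step} holds, so, summing over states, $\calT_2$
  is an $\alpha$-abstraction of $\calT_1$.

  At time $k$ the counter is at least $k$. Hence, from any initial
  distribution,
  \begin{equation}\label{eq:rare}
    \Prob^{\calT_1}_\mu\bigl(\alpha(X_k)=\alpha(X_{k+1})=1\bigr)
    \le2^{-k-1}.
  \end{equation}
  By the Borel--Cantelli lemma, the image of almost every run eventually
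  alternates between $0$ and $1$. So $\alpha^{-1}(A)$ is an attractor for
  every non-empty $A\subseteq\{0,1\}$. It follows that the abstraction is
  sound, and that $\calT_1$ is decisive w.r.t.\ every set
  $\alpha^{-1}(A)$.

  Let $\calM$ have locations $q_0,q_1,q_2$, with
  $\Delta(q_i,\emptyset)=q_0$ and $\Delta(q_i,\{a\})=q_{\min(i+1,2)}$,
  and let $\calF$ consist of the sets containing $q_2$. It accepts when
  two consecutive letters $\{a\}$ occur infinitely often. In both
  products, location $q_2$ is reachable from every state. In the finite
  chain $\calT_2\ltimes\calM$, it is thus reached almost surely, by
  Lemma~\ref{lem:max}. In $\calT_1\ltimes\calM$, by~\eqref{eq:rare}, it
  is reached from $((0,0),q_0)$ with probability at most
  $\sum_{k\ge1}2^{-k-1}=\frac12$. So the abstraction between the products
  is not sound, and $\calT_1\ltimes\calM$ is not decisive w.r.t.\
  $\aM^{-1}(S_2\times\{q_2\})$.

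  Equality~\eqref{eq:main} fails too. Its left-hand side is $0$. With
  $B=S_2\times Q$, every BSCC is good, and the right-hand side is
  positive since a finite abstract path to a BSCC lifts to a concrete
  path.
\end{example}

\section{Qualitative and approximate quantitative analysis}
\label{sec:analysis}

In~\cite[Sections~6.4 and~7.4]{BBBC18}, the theorem is used to
characterize almost-sure satisfaction and to approximate probabilities.
Both uses follow directly from our statement. We keep the hypotheses of
Theorem~\ref{th:main}, and write
$p=\Prob^{\calT_1\ltimes\calM}_\nu(\Inf\in\calF)$.

\begin{corollary}[Almost-sure satisfaction]
  We have $p=1$ if and only if
  $\Prob^{\calT_2\ltimes\calM}_{(\aM)_\#\nu}(\Inf\in\calF)=1$.
\end{corollary}

\begin{proof}
  From any state of $\aM^{-1}(s_0)$, the image of the run begins with
  $s_0\dots s_n$ with positive probability if and only if
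  $s_0\to\dots\to s_n$. This follows from~\eqref{eq:step} by induction on
  $n$, as a positive function has a positive integral over a set of
  positive measure. Hence $\F\aM^{-1}(C)$ has positive probability if and
  only if $C$ is reachable from a state of positive mass under
  $(\aM)_\#\nu$. By Theorem~\ref{th:main}, $p=1$ if and only if all such
  BSCCs are good. Viewing $\calT_2\ltimes\calM$ as an abstraction of
  itself gives the same criterion for the abstract probability.
\end{proof}

Let $W$ be the union of the good BSCCs, and $W'$ the union of the other
BSCCs. We set
\[
  p_n^{\mathsf{Yes}}
  =\Prob^{\calT_1\ltimes\calM}_\nu\bigl(\F_{\le n}\,\aM^{-1}(W)\bigr),
  \qquad
  p_n^{\mathsf{No}}
  =\Prob^{\calT_1\ltimes\calM}_\nu\bigl(\F_{\le n}\,\aM^{-1}(W')\bigr).
\]

\begin{corollary}[Approximation scheme]
  For every $n$, $p_n^{\mathsf{Yes}}\le p\le1-p_n^{\mathsf{No}}$, and
  both bounds converge to $p$.
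\end{corollary}

\begin{proof}
  The two sequences are non-decreasing, and converge to the probabilities
  of $\F\aM^{-1}(W)$ and $\F\aM^{-1}(W')$. By Theorem~\ref{th:main},
  these are $p$ and $1-p$.
\end{proof}

As in~\cite{BBBC18}, this scheme is an algorithm when $W$, $W'$ and the
bounded-horizon probabilities can be computed.

\section{A guided tour of the two proofs}

The table below shows what becomes of each step of the original proof.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.48\linewidth}p{0.42\linewidth}}
  \hline
  \textbf{In~\cite{BBBC18}} & \textbf{In this article}\\
  \hline
  Repeated trials, by induction over cylinders (or by L\'evy's law,
  following~\cite{BBRRV20})
  & The two inequalities of Lemma~\ref{lem:max}\\
  Transfer of positive probability for cylinders of any length
  & One direction of the single-step property~\eqref{eq:step}\\
  The BSCCs form an attractor, exclude each other and determine $\Inf$,
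  first for DMCs and then for STSs
  & Lemma~\ref{lem:graph}, proved once, about one path\\
  Conditioning on the BSCC reached, and restarting the system there
  & Expectation of an identity between indicator functions\\
  \hline
\end{tabular}
\end{center}

\section{Conclusion}

We proved that Muller properties of STSs reduce to reachability under the
hypotheses of~\cite{BBBC18}, by separating probability from graph
structure. Soundness is used once, to make the image of a run typical,
and everything about BSCCs is then a property of that one path.
Example~\ref{ex:cex} shows why soundness has to be assumed for the
product: it controls which abstract states recur, but not which abstract
transitions do, and an automaton can observe transitions.

\end{document}
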